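\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fl}{\mathrm{Fl}}
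\newcommand{\la}{\mathrm{la}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The rate of vanishing at level $\Gamma_1(p^m)$]{Shimura varieties at level $\Gamma_1(p^m)$ and the rate of vanishing above the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Shimura variety of Hodge type and dimension $d$ whose group splits at $p$, the compactly supported cohomology with coefficients in $\Z/p^r$ is known to vanish in degrees $i>d$ at level $\Gamma_1(p^\infty)$. We prove that the classes of a given level already die at level $\Gamma_1(p^m)$ when $2(i-d)m\geq r+c$, with $c$ independent of $r$ and $m$. The factor $2(i-d)$ is optimal. Up to a bounded power of $p$, we prove an estimate of this kind uniformly along the tower, for any closed level subgroup, with no assumption on $p$ or on the type of the Shimura variety. We deduce lower bounds for the slopes of Hecke operators at $p$.
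\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}\label{results}
This paper is about the speed at which the compactly supported cohomology of a Shimura variety dies, above the middle degree, as the level at $p$ grows. Vanishing in the limit was proved by Scholze \cite{Sch} at level $\Gamma(p^\infty)$, as predicted by Calegari--Emerton \cite{CE}. Caraiani, Gulotta, Hsu, Johansson, Mocz, Reinecke and Shih \cite{CGH} proved it at level $\Gamma_1(p^\infty)$. We replace the limit by a finite level, with the optimal dependence on the coefficients and on the degree.

Let $(G,X)$ be a Shimura datum and let $d=\dim_{\mathbb C}X$. We make the usual assumption that the centre of $G$ has the same split rank over $\Q$ and over $\mathbb R$; this holds for data of Hodge type and for adjoint data. Fix a neat level $K^pK_0$, with $K_0\subset G(\Qp)$. For $K\subseteq K_0$ open, write $X_K$ for the complex Shimura variety of level $K^pK$. Choose a $K_0$-stable lattice $\mathsf V$ in a faithful representation of $G_{\Qp}$, and let $H\subseteq K_0$ be a closed subgroup. For $m\geq0$, put
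\[
K(m)=\ker\bigl(K_0\to\GL(\mathsf V/p^m)\bigr),\qquad K_m=H\cdot K(m).
\]
The $K_m$ are cofinal among the open subgroups containing $H$. If $K_0=G(\Zp)$ is hyperspecial and $H$ is the group of $\Zp$-points of the unipotent radical of a parabolic, they are the groups $\Gamma_1(p^m)$ attached to that parabolic (for a suitable $\mathsf V$).

\begin{thm}[Caraiani--Gulotta--Johansson {\cite[Theorem 1.1]{CGJ}}]\label{cgj}
Assume that $(G,X)$ is of Hodge type, that $G_{\Qp}$ is split, and that $K^p$ is sufficiently small. Let $U$ be the unipotent radical of a Borel subgroup of a split model of $G$ over $\Zp$, and assume that $K_0\subseteq G(\Zp)$ and $H\subseteq U(\Zp)$. Then, for all $i>d$ and $r\geq1$,
\[
\varinjlim_m H^i_c(X_{K_m},\Z/p^r)=0.
\]
\end{thm}

This extends the main theorem of \cite{CGH}, which concerns quasi-split unitary and symplectic groups and the unipotent radical of the Siegel parabolic. For $H=1$ there are further results of Hansen--Johansson \cite{HJ} (pre-abelian type), Rodr\'iguez Camargo \cite{RC} (all Shimura varieties, with $p$ inverted) and He \cite{He} (all Shimura varieties, without supports). These are all statements about a limit, and they do not say at which level a class dies. Our main result is the following.

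\begin{thm}\label{main}
Under the assumptions of Theorem \ref{cgj}, there is a constant $c$ such that, for all $i>d$ and $r\geq1$, the pullback map
\[
H^i_c(X_{K_0},\Z/p^r)\longrightarrow H^i_c(X_{K_m},\Z/p^r)
\]
is zero whenever
\[
2(i-d)\,m\geq r+c .
\]
The factor $2(i-d)$ is optimal: for every $p$ and every pair $d<i\leq 2d$, there is an example in which the map is nonzero for all $m\geq1$ and $r>2(i-d)m$.
\end{thm}

In particular, every class in $H^i_c(X_{K_0},\Z)$ becomes divisible by $p^{2(i-d)m-c}$ at level $K_m$. Since $K_0$ is arbitrary, Theorem \ref{main} contains Theorem \ref{cgj}. It also applies to the spaces for the isometry groups in \cite[Theorem 1.1.2]{CGH}, which are unions of connected components of Shimura varieties.

The exponent comes from a theorem that holds for any $(G,X)$, $p$ and $H$ as above. Let $\fh\subseteq\fg$ be the Lie algebras of $H\subseteq K_0$, and let $\fh^\perp$ be the annihilator of $\fh$ in $\fg^*_{\Cp}$. Fix an isomorphism $\mathbb C\cong\Cp$. Let $\Fl$ be the flag variety over $\Cp$ which receives the Hodge--Tate period map; it has dimension $d$. For $x\in\Fl$, let $\fn_x$ be the Lie algebra of the unipotent radical of the stabilizer of $x$. For $\xi\in\fg^*_{\Cp}$ and $1\leq j\leq d$, set
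\[
\Fl^\xi=\{x\in\Fl\mid \xi(\fn_x)=0\},\qquad Z_j=\{\xi\mid\dim\Fl^\xi\geq j\}.
\]
The $Z_j$ are closed cones containing $0$. Define
\[
e_j(H)=\codim(Z_j\cap\fh^\perp,\fh^\perp),\qquad \nu_j(H)=j+\min_{j\leq t\leq d}\bigl(e_t(H)-t\bigr).
\]

\begin{thm}\label{general}
There is a constant $c$ such that, for all $1\leq j\leq d$, all $m,k\geq0$ and all $1\leq r\leq\nu_j(H)k$, the pullback map
\[
H^{d+j}_c(X_{K_m},\Z/p^r)\longrightarrow H^{d+j}_c(X_{K_{m+k}},\Z/p^r)
\]
is killed by $p^c$. Moreover,
\[
\nu_j(H)\geq
\begin{cases}
j&\text{if $\fh$ is solvable,}\\
2j&\text{if $H$ is unipotent,}\\
2j+1&\text{if $H=1$.}
\end{cases}
\]
\end{thm}

Thus, on integral cohomology modulo torsion, climbing $k$ steps from \emph{any} level $K_m$ gains a factor $p^{\nu_j(H)k-c}$. When $\fh$ is solvable, it also follows that the limit in Theorem \ref{cgj} is killed by a power of $p$ independent of $r$, with no splitting or Hodge type assumption. In Section \ref{slopes} we apply the theorem to the $\Gamma_0(p^m)$-tower and show that the slopes of Hecke operators at $p$ in degree $d+j$ grow at least linearly in $j$.

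\begin{remark}\label{limits}
We indicate what is not proved here.
\begin{enumerate}
\item The constants depend on $(G,X)$, $p$, $K^p$, $K_0$, $\mathsf V$ and $H$, and we do not compute them.
\item The proof of Theorem \ref{general} does not see the $p$-power torsion in completed homology. We use Theorem \ref{cgj}, for one fixed exponent $r$, to remove the factor $p^c$. This is the only reason for the assumptions in Theorem \ref{main}. It is also why we do not show that the constant there is uniform in the starting level.
\item Optimality refers to the class of all towers in Theorem \ref{cgj}. A particular tower can be faster. For the Siegel parabolic, we do not claim that $\nu_j(H)$ is the exact rate when $j<d$.
\end{enumerate}
\end{remark}

\subsection{Strategy}
The arguments of \cite{CGH,CGJ} bound cohomological dimensions at infinite level, one Schubert cell at a time. We use Poincar\'e duality instead, and study the corestriction maps on $H^{d-j}$. These depend only on the complex of completed chains truncated in degrees $\leq d-j$.

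The main step is a statement in Iwasawa theory, Theorem \ref{abstract}. It turns a bound on the associated varieties of the homology of such a complex into a divisibility of corestriction. We resolve the trivial representation of $K_m$ by a relative Chevalley--Eilenberg complex built from a lattice of size $p^m$ in $\fg/\fh$. Passing from $m+k$ to $m$ multiplies its term of degree $a$ by $p^{ak}$. Modulo $p^{\nu k}$, corestriction therefore factors through the first $\nu$ terms. We bound their contribution by a depth argument. This is possible because, modulo a fixed power of $p$, the relevant enveloping algebras become polynomial rings for large $m$.

The geometric input is that completed homology in degree $d-j$ has associated variety inside $Z_j$. We deduce this from geometric Sen theory \cite{Pan1,RC} and from the Kodaira vanishing theorem of Bhatt, in the form given by Lan--Pan \cite{LP}. The idea of combining these two results is due to Lan and Pan, who use it to find central elements of the enveloping algebra that kill completed cohomology below the middle degree. Pan \cite{Pan2} found noncentral annihilators for Hilbert modular varieties, and \cite{LP} anticipates such results in general. Finally, the factor $2$ in Theorem \ref{main} comes from the fact that a Borel subgroup has finitely many orbits on $\Fl\times\Fl$.

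\begin{example}
For modular curves, $\Fl=\mathbb P^1$ and $Z_1$ is the line spanned by the trace. For $\Gamma_0(p^m)$, $\Gamma_1(p^m)$ and $\Gamma(p^m)$ we get $\nu_1=1$, $2$ and $3$. On the other hand, pullback on $H^2_c$ of a connected curve is multiplication by the degree. For $k$ steps starting from $m\geq1$, the degrees are $p^k$, $p^{2k}$ and $p^{3k}$.
\end{example}

\subsubsection{Organization of the paper}
Section \ref{iwasawa} contains the Iwasawa theory and does not involve Shimura varieties. Section \ref{prelim} recalls what we need about completed cohomology. Section \ref{strata} estimates the codimensions $e_j(H)$ and bounds the associated varieties. Theorems \ref{main} and \ref{general} are proved in Section \ref{vanishing}, and Section \ref{slopes} treats slopes.

\section{Iwasawa modules and corestriction}\label{iwasawa}

In this section, $H\subseteq K_0$ are arbitrary closed subgroups of $\GL(\mathsf V)$, with Lie algebras $\fh\subseteq\fg$, and $K(m)$ and $K_m$ are defined as above. Put $N=\dim\fg$. We write $\Lambda(K)=\Zp[\![K]\!]$ for Iwasawa algebras, $D(K)$ for algebras of $\Qp$-valued locally analytic distributions, and $\cU(-)$ for enveloping algebras. We abbreviate $\Ext_{\Lambda(K)}$ to $\Ext_K$. A family of abelian groups is called \emph{bounded} if a single power of $p$ kills all of its members.

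\subsection{Generalities}
Let $M$ be a finitely generated $\Lambda(K_0)$-module. Let $J(M)\subseteq\cU(\fg)$ be the annihilator of $D(K_0)\otimes_{\Lambda(K_0)}M$, and let $\AV(M)\subseteq\fg^*_{\Cp}$ be the zero locus of $\gr J(M)\subseteq\Sym\fg$. By \cite[Theorem 7.1]{ST}, $D(K_0)\otimes M$ is the dual of the space of locally analytic vectors in $\Hom_{\mathrm{cts}}(M,\Qp)$. The annihilator of this space is the image of $J(M)$ under the antipode, so it defines the same cone. Set
\[
\codim_HM=\codim(\AV(M)\cap\fh^\perp,\fh^\perp),
\]
which is $\infty$ if $\AV(M)$ is empty.

\begin{thm}\label{abstract}
Let $C_\bullet$ be a bounded chain complex of finite free $\Lambda(K_0)$-modules. Let $b$ and $\nu\geq1$ be integers such that
\[
\codim_HH_q(C_\bullet)\geq\nu+b-q\qquad\text{for all }q\leq b.
\]
Then there is a constant $c$ such that $p^c$ kills the corestriction
\[
\Ext^b_{K_{m+k}}(C_\bullet,\Z/p^r)\longrightarrow\Ext^b_{K_m}(C_\bullet,\Z/p^r)
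\]
for all $m,k\geq0$ and $1\leq r\leq\nu k$.
\end{thm}

\subsection{A resolution of the trivial module}
Let $L=\fg\cap\operatorname{End}(\mathsf V)$, a $K_0$-stable Lie lattice. Fix $m_1\geq2$ such that, for $m\geq m_1$, we have
\[
K(m)=\exp(p^mL),\qquad H\cap K(m)=\exp(\fh\cap p^mL).
\]
These groups are uniform. For $m\geq m_1$, put $L_m=p^{m-2}L$ and $\fh_m=\fh\cap L_m$. Let $A_m$ be the $p$-adic completion of $\cU(L_m)$. The use of these algebras to study Iwasawa modules goes back to Ardakov--Wadsley \cite{AW}.

By the Campbell--Hausdorff formula, $\exp(x)\mapsto\sum_s x^s/s!$, for $x\in p^2L_m$, is a homomorphism $K(m)\to1+p^2A_m$. It sends $K(m+n)$ into $1+p^nA_m$, so it extends to a ring homomorphism $\Lambda(K(m))\to A_m$.

Let $S_{m,\bullet}$ be the $p$-adic completion of the relative Chevalley--Eilenberg complex, whose term in homological degree $a$ is
\[
\cU(L_m)\otimes_{\cU(\fh_m)}\textstyle\bigwedge^a(L_m/\fh_m).
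\]
Let $S_{m,<\nu}$ be the subcomplex formed by the terms of degree $a<\nu$. Finally, put $R=\Sym L$ and $\overline R=\Sym(L/(\fh\cap L))$.

\begin{lemma}\label{resolution}
Let $m\geq m_1$.
\begin{enumerate}
\item $S_{m,\bullet}$ is a resolution of the trivial module $\Zp$ by $p$-adically complete, $p$-torsion free $\Lambda(K_m)$-modules.
\item If $r\leq\nu k$, the augmentation $(\Z/p^r)[K_m/K_{m+k}]\to\Z/p^r$ factors through $S_{m,<\nu}/p^r$ in the derived category of $\Lambda(K_m)$-modules.
\item If $m\geq n+2$, multiplication by $p^{m-2}\colon L\to L_m$ induces a ring isomorphism $R/p^n\cong A_m/p^n$. As a module over this ring, $S_{m,a}/p^n$ is a finite sum of copies of $\overline R/p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sublattice $\fh_m\subseteq L_m$ is saturated. By the Poincar\'e--Birkhoff--Witt theorem, the complex before completion has $\Zp$-free terms, and its associated graded is the Koszul complex of $\Sym(L_m/\fh_m)$. Hence it is a $\Zp$-split resolution of $\Zp$, and so is its completion.

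Let $K(m)$ act through $A_m$, and let $H$ act by the adjoint action on both tensor factors. This is an action of $K(m)\rtimes H$ on the complex. For $x\in\fh_m$ we have
\[
[x,u]\otimes w+u\otimes xw=xu\otimes w .
\]
Exponentiating, we see that the two actions agree on $H\cap K(m)=\exp(p^2\fh_m)$. So $K_m$ acts. Its open subgroup $K(m+n)$ acts trivially modulo $p^n$, which gives (1).

The inclusion $L_{m+k}=p^kL_m\subseteq L_m$ induces a $K_{m+k}$-equivariant map of resolutions $S_{m+k,\bullet}\to S_{m,\bullet}$. In degree $a$, its image lies in $p^{ak}S_{m,a}$. The adjoint map
\[
\Lambda(K_m)\otimes_{\Lambda(K_{m+k})}S_{m+k,\bullet}/p^r\longrightarrow S_{m,\bullet}/p^r
\]
represents the augmentation, and it is zero in degrees $a\geq\nu$. This proves (2). Part (3) follows from $[L_m,L_m]\subseteq p^{m-2}L_m$.
\end{proof}

When $m\geq\max(m_1,n+2)$, we use (3) to regard every $R/p^n$-module $W$ as a $\Lambda(K(m))$-module. The ring $R$ then acts on $\Ext^i_{K(m)}(M,W)$ through $W$.

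\subsection{The action of symbols}
We now pass from $J(M)$, which is defined with $p$ inverted, to an integral statement. The point is that the power of $p$ lost is independent of $m$ and $n$. The second step of the proof is a uniform version of the flatness theorem of Schneider--Teitelbaum \cite[\S4]{ST}.

\begin{prop}\label{symbols}
Let $M$ be a finitely generated, $p$-torsion free $\Lambda(K_0)$-module. There is an integer $m_2>m_1$ with the following property. Let $u\in J(M)\cap\cU(L)$ have degree $t$ and symbol $f\in\Sym^tL$. If $m\geq\max(m_2,n+2)$ and $W$ is an $R/p^n$-module, then $p^{t+(N+1)^2}f$ kills $\Ext^i_{K(m)}(M,W)$ for all $i$.
\end{prop}

\begin{proof}
\emph{Step 1: a lattice in a distribution algebra.} Write $\Lambda=\Lambda(K(m_1))$. Choose a basis $x_1,\dots,x_N$ of $L$, and put $g_i=\exp(p^{m_1}x_i)$ and $b_i=g_i-1$. For $m>m_1$, let $q=p^{m-m_1}$, and let $D_m$ be the completion of $\Lambda[1/p]$ for
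\[
v\Bigl(\sum_\alpha a_\alpha b^\alpha\Bigr)=\min_\alpha\bigl(v_p(a_\alpha)+|\alpha|/q\bigr).
\]
By \cite[Theorem 4.5]{ST}, $D_m$ is a Banach algebra containing $D(K(m_1))$, and
\[
\gr D_m=\Fp[\epsilon^{\pm1}][\bar b_1,\dots,\bar b_N]
\]
is a commutative polynomial ring. Here $\epsilon$ and $\bar b_i$ are the symbols of $p$ and $b_i$.

The element $y_i=g_i^q-1$ has valuation $1$ and symbol $\bar b_i^{\,q}$. Hence the ordered monomials $y^\beta b^\alpha$ with $0\leq\alpha_i<q$ form an orthogonal basis of $D_m$. Let $A'_m$ be the unit ball in the closure of $\Lambda(K(m))[1/p]$; it has the orthonormal basis $(y/p)^\beta$. The $b^\alpha$ with $0\leq\alpha_i<q$ are a basis of $\Lambda$ over $\Lambda(K(m))$, and their valuations lie in $[0,N]$. Therefore
\begin{equation}\label{lattice}
\{v\geq N\}\subseteq A'_m\otimes_{\Lambda(K(m))}\Lambda\subseteq\{v\geq0\}\quad\text{inside }D_m.\tag{$*$}
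\end{equation}

We need three properties of $A'_m$. First, $K(m)\subseteq1+pA'_m$. Commutators of elements of $K(m)$ lie in $K(2m)$, so they are $p^m$-th powers of elements of $K(m)$ and belong to $1+p^{m+1}A'_m$. It follows that $[y_i/p,y_j/p]\in p^{m-1}A'_m$, so $A'_m/p^n$ is commutative.

Second, $\Lambda(K(m))\to A_m$ sends $y_i$ into $p^2A_m$. It thus extends continuously to a ring homomorphism $A'_m\to A_m$, and $W$ is an $A'_m/p^n$-module.

Third, $p^mx_i=\log(1+y_i)$ lies in $pA'_m$, and its image in $A_m$ is the element $p^mx_i$ of $L_m$. Hence $u_m=p^{(m-1)t}u$ lies in $A'_m$. Since $m-2\geq n$, the image of $u_m$ in $A_m/p^n=R/p^n$ is $p^tf$.

\emph{Step 2: a strict resolution.} For the filtration by powers of the maximal ideal, $\Lambda/p$ is complete with graded ring $\Fp[\bar b_1,\dots,\bar b_N]$; see \cite[Theorem 7.24]{DDMS}. Choose a finite graded free resolution of $\gr(M/p)$ of length $\leq N$, and lift it to a filtered free resolution $\overline P_\bullet$ of $M/p$. As $M$ has no $p$-torsion, $\overline P_\bullet$ lifts to a free resolution $P_\bullet$ of $M$ over $\Lambda$. Each basis vector $e$ has a degree $\delta(e)\geq0$. Choose $m_2$ so that $p^{m_2-m_1}>\delta(e)$ for all $e$.

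For $m\geq m_2$, give $D_m\otimes_\Lambda P_\bullet$ the valuation
\[
v\Bigl(\sum_e\lambda_ee\Bigr)=\min_e\bigl(v(\lambda_e)+\delta(e)/q\bigr).
\]
Expand $\partial e$ as a sum of terms $a\,b^\alpha e'$ with $a\in\Zp$. If $a$ is a unit, then $|\alpha|+\delta(e')\geq\delta(e)$, because the differential of $\overline P_\bullet$ is filtered. Otherwise the term has valuation $\geq1>v(e)$. Hence $\partial$ does not decrease $v$, and
\[
\gr(D_m\otimes_\Lambda P_\bullet)=\Fp[\epsilon^{\pm1}]\otimes_{\Fp}\gr\overline P_\bullet .
\]
This complex is exact in positive degrees. By completeness, so is $D_m\otimes P_\bullet$.

Moreover, every boundary $z\neq0$ can be written as $\partial w$ with $v(w)\geq v(z)$. Indeed, if $z=\partial w$ with $v(w)<v(z)$, the symbol of $w$ is a cycle of positive degree. We can then raise $v(w)$ by at least $1/q$ by subtracting a boundary, and repeat. In particular, the boundaries form a closed subspace, so $D_m\otimes_\Lambda M$ is a Banach space. The image of $D(K(m_1))\otimes_\Lambda M=D(K_0)\otimes_{\Lambda(K_0)}M$ is dense in it, so it is killed by $u$.

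Let $Q_\bullet=A'_m\otimes_{\Lambda(K(m))}P_\bullet$. By \eqref{lattice}, this is a subcomplex of $D_m\otimes P_\bullet$ lying between $\{v\geq N+1\}$ and $\{v\geq0\}$. It follows that $p^{N+1}$ kills $H_i(Q_\bullet)$ for $i>0$, and also the kernel of $H_0(Q_\bullet)\to D_m\otimes_\Lambda M$. Let $M'$ be the image of this last map. It is $p$-torsion free and killed by $u_m$.

\emph{Step 3: conclusion.} The cone of $Q_\bullet\to M'$ has at most $N+1$ nonzero homology groups, each killed by $p^{N+1}$. So $p^{(N+1)^2}$ kills the cokernel of
\[
\Ext^i_{A'_m}(M',W)\longrightarrow H^i\Hom_{A'_m}(Q_\bullet,W)=\Ext^i_{K(m)}(M,W).
\]
This map is natural in $W$, hence $R$-linear. Since $M'$ is $p$-torsion free, its source equals $\Ext^i_{A'_m/p^n}(M'/p^n,W)$. The ring $A'_m/p^n$ is commutative, so $u_m$ acts on this group in the same way through either argument. It acts by zero on $M'$ and by $p^tf$ on $W$. The proposition follows.
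\end{proof}

\subsection{Proof of Theorem \ref{abstract}}

\begin{prop}\label{depth}
Let $M$ be a finitely generated $\Lambda(K_0)$-module, and let $e\leq\codim_HM$ be a positive integer. There is an $m_0$ such that the groups
\[
\Ext^i_{K_m}(M,S_{m,a}/p^r)\qquad(i<e,\ m\geq m_0,\ a\geq0,\ r\geq1)
\]
form a bounded family.
\end{prop}

\begin{proof}
The $p$-power torsion of $M$ has finite exponent and does not affect $\AV(M)$, so we may assume it is zero. By the Hochschild--Serre spectral sequence for $K(m)\subseteq K_m$, we may replace $\Ext_{K_m}$ by $\Ext_{K(m)}$.

Let $m_2$ be as in Proposition \ref{symbols}. We first claim that the groups
\[
\Ext^i_{K(m)}(M,\overline R/p^n)\qquad(i<e,\ n\geq1,\ m\geq\max(m_2,n+2))
\]
are bounded. If $\AV(M)$ is empty, this is Proposition \ref{symbols} with $u=1$. Otherwise, the image of $\gr J(M)$ in the polynomial ring $\overline R[1/p]$ is a proper homogeneous ideal of height $\geq e$. Hence there are elements of $J(M)\cap\cU(L)$ whose symbols $f_1,\dots,f_e$ form a regular sequence on $\overline R[1/p]$. Let $\overline R_s$ be the image of $\overline R$ in $\overline R[1/p]/(f_1,\dots,f_s)$. For an $R$-module $W$, put
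\[
E^i(W)=\Ext^i_{K(m)}(M,W\otimes^{\mathbf L}_RR/p^n).
\]
We show by descending induction on $s$ that $E^i(\overline R_s)$ is bounded for $i<e-s$, as $m$ and $n$ vary. The case $s=0$ is the claim.

As $\overline R_s$ is $p$-torsion free, $E^i(\overline R_s)=\Ext^i_{K(m)}(M,\overline R_s/p^n)$. This vanishes for $i<0$, which settles the case $s=e$. For $s<e$ there is an exact sequence
\[
E^{i-1}(\overline R_s/f_{s+1})\longrightarrow E^i(\overline R_s)\xrightarrow{\ f_{s+1}\ }E^i(\overline R_s).
\]
The kernel of the surjection $\overline R_s/f_{s+1}\to\overline R_{s+1}$ is killed by a fixed power of $p$. So the first term is bounded for $i<e-s$, by induction. By Proposition \ref{symbols}, a fixed power of $p$ carries the middle term into the kernel of $f_{s+1}$. This completes the induction.

Let $p^c$ be a bound in the claim. Take $n=c+1$ and $m\geq m_0=\max(m_2,c+3)$. Put $F^\bullet=\Hom_{\Lambda(K(m))}(P_\bullet,S_{m,a})$, where $P_\bullet$ is a finite free resolution of $M$. Its terms are $p$-adically complete and $p$-torsion free. For every $r$ there is an exact sequence
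\[
0\to H^i(F^\bullet)/p^r\to\Ext^i_{K(m)}(M,S_{m,a}/p^r)\to H^{i+1}(F^\bullet)[p^r]\to0 .
\]
Let $i<e$. For $r=c+1$, the middle term is killed by $p^c$, by the claim and Lemma \ref{resolution}(3). The term on the right then shows that $p^c$ kills all the $p$-power torsion in $H^{i+1}(F^\bullet)$. The term on the left shows that every cocycle $z\in F^i$ satisfies $p^cz=\partial w+p\cdot p^cz'$ for some $w$ and some cocycle $z'$. Iterating and using completeness, we get $p^cH^i(F^\bullet)=0$. Hence $p^{2c}$ kills the middle term for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $C_\bullet\to C'$ be the good truncation that retains the homology in degrees $\leq b$. Then $\Ext^b_{K_m}(C',W)=\Ext^b_{K_m}(C_\bullet,W)$ for every module $W$. By Shapiro's lemma, corestriction is obtained by applying $\Ext^b_{K_m}(C',-)$ to the augmentation $(\Z/p^r)[K_m/K_{m+k}]\to\Z/p^r$. For $m\geq m_1$, Lemma \ref{resolution}(2) shows that it factors through
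\[
\Ext^b_{K_m}(C',S_{m,<\nu}/p^r).
\]
This group has a filtration, of length independent of $m$ and $r$, whose graded pieces are subquotients of
\[
\Ext^{b-q+a}_{K_m}\bigl(H_q(C_\bullet),S_{m,a}/p^r\bigr)\qquad(q\leq b,\ 0\leq a<\nu).
\]
By assumption, $b-q+a<\codim_HH_q(C_\bullet)$. So Proposition \ref{depth} gives constants $c$ and $m_0$ such that the theorem holds for $m\geq m_0$.

Now let $m<m_0$. We show that $p^{c+\nu m_0}$ kills the corestriction. We may assume that $r'=r-\nu m_0$ is positive. Then $r'\leq\nu(m+k-m_0)$. If $x$ is the corestriction of a class from $K_{m+k}$ to $K_{m_0}$, then $p^cx$ becomes zero with coefficients in $\Z/p^{r'}$. So $p^cx$ comes from cohomology with coefficients in $p^{r'}\Z/p^r\Z$, and is killed by $p^{\nu m_0}$. It remains to corestrict from $K_{m_0}$ to $K_m$.
\end{proof}

\section{Preliminaries on Shimura varieties}\label{prelim}

We return to the notation of \S\ref{results}.

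\subsection{Completed homology}\label{completed}
By neatness and the assumption on the centre, $X_{K(m)}\to X_{K_0}$ is a Galois covering with group $K_0/K(m)$. Choose a finite triangulation of the Borel--Serre compactification of $X_{K_0}$ and pull it back to these coverings. The inverse limit of the simplicial chain complexes with $\Zp$-coefficients is a bounded complex $C_\bullet$ of finite free $\Lambda(K_0)$-modules; see \cite{CE}. For $K\subseteq K_0$ open, we have
\[
H^b(X_K,\Z/p^r)=\Ext^b_K(C_\bullet,\Z/p^r),
\]
and the trace maps of the coverings correspond to corestriction. The groups $\tH_q=H_q(C_\bullet)$ are the completed homology groups, and completed cohomology satisfies $\tH^q[1/p]=\Hom_{\mathrm{cts}}(\tH_q,\Qp)$.

\subsection{Locally analytic functions and the Hodge--Tate period map}
Let $\cX$ be the adic space over $\Cp$ attached to a smooth projective toroidal compactification of $X_{K_0}$ with normal crossings boundary. Let $\cX_\infty\to\cX$ be the pro-Kummer-\'etale $K_0$-torsor of infinite level at $p$. Let $\cO^{\la}$ be the sheaf on $|\cX_\infty|$ of locally analytic sections of the completed structure sheaf \cite[Definition 1.1.7]{RC}.

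We give $\Fl$ its Zariski topology and its algebraic structure sheaf. The Hodge--Tate period map induces a $K_0$-equivariant map of ringed spaces
\[
\pi\colon(|\cX_\infty|,\cO^{\la})\longrightarrow(\Fl,\cO_{\Fl}).
\]
Let $\fg^0=\cO_{\Fl}\otimes\fg$, and let $\fn^0\subseteq\fg^0$ be the subbundle with fibres $\fn_x$. The dual of $\fn^0$ is the tangent bundle, so $\cL=\det(\fn^0)^{-1}$ is very ample.

\begin{thm}[Rodr\'iguez Camargo; Bhatt, Lan--Pan]\label{inputs}\leavevmode
\begin{enumerate}
\item There are equivariant isomorphisms $(\tH^i\widehat\otimes\,\Cp)^{\la}\cong H^i(|\cX_\infty|,\cO^{\la})$.
\item The action of $\fn^0$ on $\cO^{\la}$ by derivations is zero.
\item $H^i(|\cX_\infty|,\pi^*\cL^{-a})=0$ for all $i<d$ and $a\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are \cite[Theorems 1.1.8 and 1.1.9]{RC}. Part (3) is the Kodaira vanishing statement described in \cite[\S1.2]{LP}, and we recall how it is obtained.

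Let $\omega=\Omega^d_{\cX}(\log)$. By \cite[Theorem 1.1.4]{RC}, the pullbacks of $\cL$ and $\omega$ to $\cX_\infty$ are $K_0$-equivariantly isomorphic as modules over the completed structure sheaf. Both have locally analytic local generators, so $\pi^*\cL\cong\cO^{\la}\otimes\omega$. By \cite[Proposition 3.4]{Mum}, $\omega$ comes from an ample line bundle on the minimal compactification. Thus $\omega^a$ is semiample, and some power of it defines an immersion of the open Shimura variety. Both $\cX$ and $\omega$ are defined over a finite extension of $\Qp$.

Under these conditions, \cite[Theorem 2.1.8]{LP} states the following. For any unitary Banach representation $V$ of $K_0$, the pro-\'etale cohomology of $\cX$ with coefficients in $V\widehat\otimes\,\widehat\cO\otimes\omega^{-a}$ vanishes in degrees $<d$. Here the local system $V$ is extended over the boundary by derived pushforward modulo each power of $p$. By purity \cite[\S\S4.5--4.6]{DLLZ}, one may equally use the pro-Kummer-\'etale local system attached to $V$.

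Passing to a filtered colimit, we may take for $V$ the space of locally analytic functions on $K_0$. The proof of (1) in \cite[\S6]{RC} shows that the derived pushforward of $V\widehat\otimes\,\widehat\cO$ to $|\cX|$ is then the pushforward of $\cO^{\la}$. Twisting this identification by $\omega^{-a}$ gives (3).
\end{proof}

\section{A stratification of the dual Lie algebra}\label{strata}

\subsection{Codimension estimates}
The next lemma is a variant of Steinberg's dimension count for Springer fibres.

\begin{lemma}\label{codim}
Let $1\leq t\leq d$.
\begin{enumerate}
\item If $\fh$ is solvable, then $e_t(H)\geq t$.
\item If $H$ is unipotent, then $e_t(H)\geq2t$.
\item If $H=1$, then $e_t(H)\geq2t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\Cp$. For $s\in\{1,2\}$, consider
\[
Y_s=\{(\xi,x_1,\dots,x_s)\in\fh^\perp\times\Fl^s\mid x_1,\dots,x_s\in\Fl^\xi\}.
\]
The part of $Y_s$ above $Z_t$ has dimension at least $\dim\fh^\perp-e_t(H)+st$. To prove $e_t(H)\geq st$, it is thus enough to show that $\dim Y_s\leq\dim\fh^\perp$.

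The fibre of $Y_s$ above $(x_1,\dots,x_s)$ is a subspace of $\fh^\perp$. Its codimension is the dimension of the image of $\sum_i\fn_{x_i}$ in $\fg/\fh$. Hence $\dim Y_s-\dim\fh^\perp$ cannot decrease when $\fh$ is enlarged. Let $B$ be a suitable Borel subgroup, with unipotent radical $U$, and let $\fb$ and $\fu$ be their Lie algebras. We may then assume that $\fh=\fb$ in (1), and that $\fh=\fu$ in (2).

Identify $\fg^*$ with $\fg$ by a nondegenerate invariant form. Then $\fb^\perp=\fu$ and $\fu^\perp=\fb$, while $\fn_x^\perp$ is the Lie algebra of the stabilizer of $x$. Put $(Q,s)=(U,1)$, $(B,2)$ and $(G,2)$ in the three cases. In each case, $Y_s$ is the variety of pairs $(\xi,x)$ with $x\in\Fl^s$ and $\xi\in\operatorname{Lie}\operatorname{Stab}_Q(x)$. Above each $Q$-orbit, it is a vector bundle of total dimension $\dim Q=\dim\fh^\perp$. So it suffices to know that there are finitely many orbits.

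For $U$ on $\Fl$ and for $G$ on $\Fl^2$, this is the Bruhat decomposition. As the Hodge cocharacter is minuscule, $\Fl$ is a product of cominuscule flag varieties. Hence $\Fl^2$ is spherical \cite{Lit}, and $B$ has finitely many orbits on it \cite{Bri}.

It remains to gain $1$ in (3). Any two parabolic subalgebras share a Cartan subalgebra. So each of the irreducible vector bundles above contains a point with $\xi$ regular semisimple, and for such $\xi$ the set $\Fl^\xi$ is finite. The part of $Y_2$ above $Z_t$ therefore has dimension at most $\dim\fg-1$.
\end{proof}

\subsection{Associated varieties below the middle degree}
The passage from $\cD$-modules to associated varieties in the next proof is in the style of Borho--Brylinski \cite{BB}.

\begin{prop}\label{av}
For $1\leq j\leq d$, we have $\AV(\tH_{d-j})\subseteq Z_j$.
\end{prop}

\begin{proof}
Let $\cD$ be the enveloping algebra of the Lie algebroid $\fg^0/\fn^0$ on $\Fl$. It receives a ring homomorphism from $\cU=\cU(\fg_{\Cp})$. For the order filtration, $\gr\cD=\Sym(\fg^0/\fn^0)$ is the sheaf of functions on the vector bundle
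\[
Y=\{(\xi,x)\in\fg^*_{\Cp}\times\Fl\mid\xi(\fn_x)=0\}.
\]
The projection $\rho\colon Y\to\fg^*_{\Cp}$ is proper, with fibres $\Fl^\xi$.

By Theorem \ref{inputs}(2), $\cF=R\pi_*\cO^{\la}$ is an object of the derived category of sheaves of left $\cD$-modules. By Theorem \ref{inputs}(3), $H^i(\Fl,\cL^{-a}\otimes\cF)=0$ for $i<d$ and $a\geq1$. Let $V=H^0(\Fl,\cL)$. The Koszul complex of the surjection $V\otimes\cL^{-1}\to\cO_{\Fl}$ breaks into exact sequences of vector bundles
\[
0\to\cK_a\to\textstyle\bigwedge^aV\otimes\cL^{-a}\to\cK_{a-1}\to0,\qquad\cK_0=\cO_{\Fl}.
\]
For a complex $\mathcal M$ of left $\cD$-modules, the first $j$ connecting maps compose to a map
\[
\delta_{\mathcal M}\colon H^0(\Fl,\mathcal M)\longrightarrow H^j(\Fl,\cK_j\otimes_{\cO}\mathcal M),
\]
which is natural in $\mathcal M$. For $\mathcal M=\cF[d-j]$ it is injective. Indeed, the kernel of the $a$-th connecting map is a quotient of $\bigwedge^aV\otimes H^{d-j+a-1}(\Fl,\cL^{-a}\otimes\cF)$, which is zero for $1\leq a\leq j$.

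Now take $\mathcal M=\cD$. Then $Q=H^j(\Fl,\cK_j\otimes\cD)$ is a right $\cU$-module, and $\delta_{\cD}$ gives a map of right modules $\cU\to Q$. Let $I$ be its kernel. A class $x\in H^{d-j}(\Fl,\cF)$ is a morphism $\cD\to\cF[d-j]$, and this morphism sends the section $u\in\cU$ to $ux$. By naturality and the injectivity above, $ux=0$ for $u\in I$. By Theorem \ref{inputs}(1), $I$ kills $\tH^{d-j}[1/p]^{\la}\otimes_{\Qp}\Cp$. Hence $\AV(\tH_{d-j})$ lies in the zero locus of $\gr I$, which is the characteristic variety of the submodule $\cU/I$ of $Q$.

Filter $Q$ by the images of the groups $H^j(\Fl,\cK_j\otimes\cD_{\leq n})$. This filtration is exhaustive, since $\Fl$ is noetherian. The long exact sequences show that $\gr Q$ is a subquotient of the $\Sym\fg_{\Cp}$-module
\[
H^j(\Fl,\cK_j\otimes\gr\cD)=\Gamma\bigl(\fg^*_{\Cp},R^j\rho_*(\cK_j|_Y)\bigr).
\]
This module is finitely generated because $\rho$ is proper. By the theorem on formal functions, it is supported where the fibres of $\rho$ have dimension $\geq j$, that is, on $Z_j$. So $Q$ is finitely generated with characteristic variety inside $Z_j$, and the same holds for $\cU/I$.
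\end{proof}

\section{Vanishing at finite level}\label{vanishing}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $j$ and let $\nu=\nu_j(H)$. There is nothing to prove about the pullback map unless $\nu\geq1$. Put $b=d-j$. If $q=d-t$ with $j\leq t\leq d$, Proposition \ref{av} gives
\[
\codim_H\tH_q\geq e_t(H)\geq\nu+t-j=\nu+b-q .
\]
So Theorem \ref{abstract} applies to the complex of \S\ref{completed}. It gives a constant $c$ such that $p^c$ kills the trace map
\[
H^{d-j}(X_{K_{m+k}},\Z/p^r)\longrightarrow H^{d-j}(X_{K_m},\Z/p^r)
\]
for $r\leq\nu k$. By Poincar\'e duality, the Pontryagin dual of this map is the pullback on $H^{d+j}_c$. The lower bounds for $\nu_j(H)$ follow from Lemma \ref{codim}.
\end{proof}

Wherever vanishing is known in the limit, the factor $p^c$ can be traded for a fixed number of steps in the tower.

\begin{prop}\label{exact}
Let $i=d+j$ and $1\leq\nu\leq\nu_j(H)$. Assume that $\varinjlim_mH^*_c(X_{K_m},\Fp)$ vanishes in degrees $i$ and $i+1$. Then there is a constant $c'$ such that
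\[
H^i_c(X_{K_0},\Z/p^r)\longrightarrow H^i_c(X_{K_m},\Z/p^r)
\]
is zero whenever $\nu m\geq r+c'$.
\end{prop}

\begin{proof}
Let $c\geq1$ be as in Theorem \ref{general}. By d\'evissage, the assumption holds with coefficients in any $\Z/p^s$. The cohomology groups at finite level are finite. So we can choose $m'\leq m''$ such that the maps
\begin{align*}
H^i_c(X_{K_0},\Z/p^s)&\longrightarrow H^i_c(X_{K_{m'}},\Z/p^s)\qquad(1\leq s\leq c),\\
H^{i+1}_c(X_{K_{m'}},\Z/p^c)&\longrightarrow H^{i+1}_c(X_{K_{m''}},\Z/p^c)
\end{align*}
are zero. We take $c'=\nu m''$. The case $r\leq c$ is then clear.

Let $r>c$ and $x\in H^i_c(X_{K_0},\Z/p^r)$. At level $K_{m'}$, the reduction of $x$ modulo $p^c$ vanishes. So $x$ is the image of a class $y$ under $p^c\colon\Z/p^{r-c}\to\Z/p^r$. The obstruction to lifting $y$ along $\Z/p^r\to\Z/p^{r-c}$ lies in $H^{i+1}_c(X_{K_{m'}},\Z/p^c)$, and it vanishes at level $K_{m''}$. At that level we therefore have $x=p^cz$, with $z\in H^i_c(X_{K_{m''}},\Z/p^r)$. By Theorem \ref{general}, $x$ dies at level $K_m$ once $\nu(m-m'')\geq r$.
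\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $i\leq2d$. Since $H$ is unipotent, $\nu_{i-d}(H)\geq2(i-d)$. Theorem \ref{cgj} supplies the assumption of Proposition \ref{exact}, which gives the vanishing. Optimality is Proposition \ref{sharp} below.
\end{proof}

\begin{remark}
For $H=1$, one can use \cite[Corollary 4.2.2]{Sch} in place of Theorem \ref{cgj}. For a datum of Hodge type, sufficiently small $K^p$ and any prime $p$, the pullback to level $K(m)$ in degree $i>d$ is then zero once $(2(i-d)+1)m\geq r+c$.
\end{remark}

\subsection{Optimality}
Let $G\subseteq\GL_2^d$ be the group of tuples of matrices with equal determinants. It is split, and its embedding in $\mathrm{GSp}_{2d}$ gives a Shimura datum of Hodge type and dimension $d$. Let $K^p$ be the principal congruence subgroup of a sufficiently divisible level $n\geq3$ prime to $p$. Take $K_0=G(\Zp)$, $\mathsf V=\Zp^{2d}$ and $H=U(\Zp)$.

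\begin{prop}\label{sharp}
For this tower, the map $H^{d+j}_c(X_{K_0},\Z/p^r)\to H^{d+j}_c(X_{K_m},\Z/p^r)$ is nonzero whenever $1\leq j\leq d$, $m\geq1$ and $r>2j(m-1)$.
\end{prop}

\begin{proof}
The neutral component of $X_{K_m}$ is $Y_m^d$, where $Y_m$ is the connected modular curve of level $\Gamma(n)\cap\Gamma_1(p^m)$. The covering $f\colon Y_m\to Y_0$ has degree $p^{2m-2}(p^2-1)$. Let $\alpha$ generate $H^2_c(Y_0,\Zp)$. Then $f^*\alpha$ is $p^{2m-2}$ times a generator.

Choose $\beta\in H^1_c(Y_0,\Zp)$ which is nonzero modulo $p$; this is possible since $Y_0$ has more than one cusp. The kernel of $f^*$ on $H^1_c(Y_0,\Fp)$ is a quotient of $H^0_c(Y_0,f_*\Fp/\Fp)$. This group vanishes because $Y_0$ is connected and not compact. So $f^*\beta$ is nonzero modulo $p$.

The compactly supported cohomology of these curves is torsion free. By the K\"unneth formula, the pullback of $\alpha^{\boxtimes j}\boxtimes\beta^{\boxtimes(d-j)}$ to $Y_m^d$ is divisible by exactly $p^{2j(m-1)}$. Its reduction modulo $p^r$ is therefore nonzero.
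\end{proof}

The same proof with $\Gamma_0(p^m)$, where the degree is $p^{m-1}(p+1)$, shows that the rate $j$ for solvable $\fh$ in Theorem \ref{general} cannot be increased either.

\begin{remark}
The rate $2(i-d)$ is also attained, in the top degree, by the Siegel modular varieties of every genus $g$. Here $2d=g^2+g$. Take $K_0=\mathrm{GSp}_{2g}(\Zp)$ and $H=U(\Zp)$. For $m\geq1$, strong approximation shows that $X_{K_{m+k}}\to X_{K_m}$ has degree $p^{k(\dim\mathrm{Sp}_{2g}-\dim U)}=p^{2dk}$ on the neutral component. The pullback on $H^{2d}_c$ of this component is multiplication by that degree.
\end{remark}

\section{Slopes above the middle degree}\label{slopes}

\subsection{A lower bound}
Let $(G,X)$ be as in \S\ref{results}, and assume that $G_{\Qp}$ is quasi-split. Let $B=TU$ be a Borel subgroup, and let $\overline U$ be the opposite unipotent subgroup. Assume that $K_0$ has an Iwahori decomposition $K_0=\overline U_0T_0U_0$. Let $t\in T(\Qp)$ satisfy $tU_0t^{-1}\subseteq U_0$ and $t^{-1}\overline U_0t\subseteq\overline U_0$. Write $[t]$ for the Hecke operator $[K_0tK_0]$, and put $a(t)=\min_\alpha v_p(\alpha(t))$, where $\alpha$ runs over the absolute roots in $U$.

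\begin{thm}
For $1\leq j\leq d$, every eigenvalue of $[t]$ on $H^{d+j}_c(X_{K_0},\overline{\Q}_p)$ has $p$-adic valuation at least $j\cdot a(t)$.
\end{thm}

\begin{proof}
The operator preserves the lattice $\mathsf L=H^{d+j}_c(X_{K_0},\Zp)/\text{torsion}$, so we may assume that $a=a(t)>0$. Take $H=T_0U_0$, which is solvable. By the Iwahori decomposition, $[t]^k=[t^k]$, and this operator factors through the pullback to level
\[
K_0\cap t^{-k}K_0t^k=(t^{-k}\overline U_0t^k)\cdot H .
\]
The adjoint action of $t^{-1}$ on $\operatorname{Lie}\overline U$ is semisimple, with eigenvalues of valuation $\geq a$. So there is an integer $c_1$ such that this level is contained in $K_{\lfloor ak\rfloor-c_1}$ for all large $k$. By Theorem \ref{general}, $[t]^k$ is divisible on $\mathsf L$ by $p^{j(\lfloor ak\rfloor-c_1)-c}$. An eigenvalue $\lambda$ therefore satisfies $k\,v_p(\lambda)\geq j(\lfloor ak\rfloor-c_1)-c$. Divide by $k$ and let $k\to\infty$.
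\end{proof}

For $U_p$ acting on $H^2_c$ of a modular curve, the bound is an equality. The theorem may be compared with the small slope vanishing results of Boxer--Pilloni \cite{BP} for Shimura varieties of abelian type, which are obtained from coherent cohomology.

\end{document}
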